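# Leadership in Units of Noise: A Short Proof That Informed Followers Can Undermine Coordination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyriazis and Lou (2023) show that an informed leader secures efficient coordination as the only rationalizable outcome exactly when her followers' signals are noisy enough. We give a short proof. Once the state is measured in units of noise, the marginal follower's payoff is affine in the noise level, and the critical level can be read off as an explicit maximum. We also show that one of the three bounds describing rationalizable play is always infinite. Like the original calculations, these formulas assume that followers attribute a cutoff rule to the leader. Without that assumption the theorem keeps its form, but the critical level is strictly higher.

## 1 Introduction

A team learns something from watching its leader commit to a risky project, but each member must still guess what the others will do. Kyriazis and Lou (2023), henceforth KL, study when the leader's example settles the matter. Their main theorem (their Proposition 1) describes the rationalizable behavior of an informed leader and $n$ followers whose signals have noise $\sigma$. It states that this behavior is unique, and then efficient, if and only if $\sigma$ exceeds a critical level.

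KL's proof follows six sequences of dominance bounds. It first establishes monotonicity and limit properties of truncated Gaussian beliefs, using an inequality of Sampford (1953). It then locates the critical level through two cases, which call on the convexity of the reversed hazard rate, a tangency argument, and a further inequality for negative signals.

Our proof rests on two observations. First, only one sequence has to be computed: the highest follower type who may still refuse to follow the leader into effort. The leader's bound is a function of it, and one inequality disposes of the history in which she exerts no effort. Second, if we divide states and signals by $\sigma$ and leave posteriors unnormalized, the payoff of the marginal follower $c$ becomes

$$
\sigma\int_{-\infty}^{c}\Phi(u)\,du-\frac{n-1}{2n}\,\Phi(c)^2 ,
$$

where $\Phi$ is the standard Gaussian distribution function. KL fix $\sigma$ and look for the indifferent type. We fix the type and solve for $\sigma$, which requires no hazard rates, concavity, or case distinction.

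The argument also sharpens the theorem. It gives a formula for the critical level, shows that followers never exert effort after the leader declines to, and applies to symmetric log-concave noise.

One point of interpretation matters. KL compute their bounds from beliefs in which the leader uses a cutoff rule, although their definition of rationalizability does not state this restriction. We prove the theorem under both readings. Proposition 1 treats cutoff conjectures and recovers exactly KL's bounds and critical level. Proposition 2 treats unrestricted conjectures and shows that the statement survives with a different critical level.

### 1.1 Related Literature

The model and the theorem are due to KL. Their earlier version (Kyriazis and Lou, 2022) defines the critical level by a tangency condition and computes it numerically. We know of no proof outside these two papers. We keep their reduction of uniqueness to the marginal follower's indifference condition. The term $\Phi(c)^2/2$ above is an unnormalized form of their conditional rank belief, which builds on Morris, Shin, and Yildiz (2016).

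Our tools are standard. Iteration of extreme best responses is familiar from Milgrom and Roberts (1990) and Van Zandt and Vives (2007). Contagion arguments and rescaling by the noise are routine in global games (Carlsson and van Damme, 1993; Morris and Shin, 2003). The likelihood-ratio argument in Lemma 1 goes back to Karlin and Rubin (1956); see also Athey (2002). Multiplicity under truncated beliefs appears in Angeletos, Hellwig, and Pavan (2007), and under one-sided dominance in Bueno de Mesquita (2010). No result from these papers is assumed below.

### 1.2 Organization of the Paper

Section 2 recalls the game. Section 3 states the theorem and its three lemmas, Section 4 removes the cutoff restriction, and Section 5 concludes. Appendix A contains the proofs for Section 3, and Appendix B the proof for Section 4.

## 2 The Model

A leader (she) and $n\ge2$ followers (he) each choose effort, $\mathcal E$, or no effort, $\mathcal N$. The leader acts first. Her action is the history $h$, which the followers see before acting simultaneously. Action $\mathcal N$ pays zero. Action $\mathcal E$ pays $\theta-m/n$, where $\theta\in\mathbb R$ is the state and $m$ is the number of other players who choose $\mathcal N$. As in KL, an indifferent player chooses $\mathcal N$.

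The leader knows $\theta$. Follower $j$ has a flat prior and observes $x_j=\theta+\sigma\varepsilon_j$, where $\sigma>0$ is KL's $\sigma_F$. The $\varepsilon_j$ are standard Gaussian, with density $\phi$, and are independent of one another and of $\theta$.

Throughout, we write

$$
t=\theta/\sigma,\qquad y_j=x_j/\sigma,\qquad \kappa=(n-1)/n .
$$

Given $t$, the types $y_j$ are independent $N(t,1)$ variables. Before the leader moves, a follower of type $y$ regards $t$ as $N(y,1)$, and we denote his expectation by $\mathbb E_y$. In these units the information structure does not depend on $\sigma$.

## 3 Analysis and Main Results

### 3.1 Rationalizable Behavior

A follower's strategy $s$ assigns an action to each history. A player's *conjecture* is a distribution over the opponents' type-strategy pairs whose marginal on types is the one just described. A follower's belief at $h$ is his conjecture conditioned on the leader choosing $h$. The following is KL's version of the procedure of Battigalli and Siniscalchi (2003), with the use of Bayes' rule spelled out.

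**Definition 1** ($\Delta$-rationalizability). Every type-strategy pair survives round 0. In round $k\ge1$, a pair that has survived so far is kept under the following conditions.

1. A leader's action must be a best response to a conjecture concentrated on follower pairs that survived round $k-1$.
2. For each $h$, a follower's action $s(h)$ must be a best response at $h$ to some conjecture concentrated on leader pairs that survived round $k$ and follower pairs that survived round $k-1$.

The sets of pairs surviving every round are $R_L^\infty$ for the leader and $R_j^\infty$ for follower $j$.

After the leader's first round, types $\theta\le0$ choose $\mathcal N$ and types $\theta>1$ choose $\mathcal E$, so both histories have positive probability. The two histories are tested separately, so we may speak of an action surviving *at* a history.

In this section followers hold *cutoff conjectures*: for some $z$, the leader chooses $\mathcal E$ exactly when $t>z$. These generate KL's truncated Gaussian beliefs. Conjectures about followers are unrestricted.

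#### Follower Problem

Suppose the other followers choose $\mathcal N$ exactly when their types are at most $c\in[-\infty,\infty]$. At history $\mathcal E$ and state $t$, the expected payoff from effort is

$$
g_c(t)=\sigma t-\kappa\,\Phi(c-t),
$$

which is strictly increasing in $t$. At history $\mathcal N$ it is $g_c(t)-1/n$. If the leader's cutoff is $0$, the payoff of type $y$ at history $\mathcal E$ has the sign of

$$
G(y,c)=\int_0^\infty g_c(t)\,\phi(t-y)\,dt .
$$

The function $G$ is continuous, is nonincreasing in $c$, and satisfies $G(y,c)\ge\sigma y-1$.

For real $c$, let

$$
I(c)=\mathbb E_c[\max\{t,0\}]=\int_0^\infty\Phi(c-u)\,du=\int_{-\infty}^c\Phi(u)\,du .
$$

Then $I(c)>0$ and $I(c)\ge c$. Since $\Phi\phi$ is the derivative of $\Phi^2/2$,

$$
G(c,c)=\sigma I(c)-\frac{\kappa}{2}\,\Phi(c)^2. \tag{1}
$$

**Lemma 1.** *There is a sequence $\infty=c_0\ge c_1\ge\cdots$ in $[-\infty,\infty]$ such that, for all real $y$ and all $k\ge1$,*

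$$
y\le c_k\iff G(y,c_{k-1})\le0 .
$$

*Its limit $\bar c$ is the largest real $c$ with $G(c,c)\le0$, or $-\infty$ if there is no such $c$.*

#### Leader Problem

If followers use the cutoff $c$ at history $\mathcal E$, effort pays the leader $\sigma t-\Phi(c-t)$. This is strictly increasing in $t$ and has a unique zero $\ell(c)\in[0,1/\sigma]$. The function $\ell$ is continuous and nondecreasing on $[-\infty,\infty]$, and $\ell(c)=0$ if and only if $c=-\infty$.

### 3.2 Main Results

The sequence $(c_k)$ describes the leader's behavior and the followers' behavior at history $\mathcal E$. We say that a follower *imitates* at $h$ if he chooses $h$.

**Lemma 2.** *In round $k\ge1$:*

*(a) for the leader, $\mathcal E$ survives if and only if $t>0$, and $\mathcal N$ survives if and only if $t\le\ell(c_{k-1})$;*

*(b) imitation survives at both histories for every follower type;*

*(c) action $\mathcal N$ survives at history $\mathcal E$ if and only if $y\le c_k$.*

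The remaining possibility is eventually eliminated, whatever the noise.

**Lemma 3.** *There is no follower type for whom action $\mathcal E$ survives every round at history $\mathcal N$.*

To state the theorem in the original units, say that the rationalizable sets *have bounds* $(\bar\theta_L,\bar x_{\mathcal E},\underline x_{\mathcal N})$ if

$$
\begin{aligned}
R_L^\infty&=\{(\theta,\mathcal E):\theta>0\}\cup\{(\theta,\mathcal N):\theta\le\bar\theta_L\},\\
R_j^\infty&=\{(x,s): s(\mathcal E)=\mathcal E\text{ if }x>\bar x_{\mathcal E},\ \text{ and }\ s(\mathcal N)=\mathcal N\text{ if }x<\underline x_{\mathcal N}\}.
\end{aligned}
$$

**Proposition 1.** *Under cutoff conjectures, the rationalizable sets have bounds $(\sigma\ell(\bar c),\,\sigma\bar c,\,\infty)$. The function $H=\Phi^2/I$ attains a maximum on $\mathbb R$. Let*

$$
\hat\sigma=\frac{n-1}{2n}\,\max_{c\in\mathbb R}H(c).
$$

*(i) If $\sigma>\hat\sigma$, the bounds are $(0,-\infty,\infty)$ and the $\Delta$-rationalizable profile is unique. The leader exerts effort exactly when $\theta>0$, and all followers imitate her.*

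*(ii) If $\sigma\le\hat\sigma$, then $\bar c$ is the largest solution of $\kappa H(c)=2\sigma$, and $\bar\theta_L>0$. Both actions are rationalizable for leader types in $(0,\bar\theta_L]$ and, at history $\mathcal E$, for follower types $x\le\bar x_{\mathcal E}$.*

These are KL's bounds. In their notation, $\pi_F^{\mathcal E}(\sigma y;0,\sigma c)=G(y,c)/\Phi(y)$, so their round-$k$ upper bounds are $\sigma\ell(c_{k-1})$ and $\sigma c_k$. Their third bound is finite only if an indifference equation at history $\mathcal N$ has a solution. The proof of Lemma 3 shows that it has none.

### 3.3 Discussion

#### 3.3.1 The Critical Level

Since $I(c)=c\,\Phi(c)+\phi(c)$, the maximum is easy to evaluate. Numerically it is about $0.686$, so $\hat\sigma\approx0.343\,(n-1)/n$. This agrees with the value $0.17$ reported for $n=2$ by Kyriazis and Lou (2022). The formula also proves that $\hat\sigma$ increases in $n$, which KL show in a plot. No numerical value is used in the proofs.

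#### 3.3.2 Log-concave Noise

Proposition 1 holds, with the same proof, when $\phi$ is any positive, symmetric, log-concave density and $\Phi$ is its distribution function. Such a density is continuous, has mean zero, and vanishes at infinity. Log-concavity gives the weak monotonicity of the ratio used in Lemma 1. In Lemma 3, replace $\Phi(\cdot/\sqrt2)$ by the distribution function of $\varepsilon_1-\varepsilon_2$, which is continuous and equals $1/2$ at zero. For log-concave noise, KL's Appendix C gives a sufficient condition for uniqueness and multiplicity in the small-noise limit. The formula above gives the exact threshold.

## 4 Extension: Unrestricted Conjectures

A follower who may hold any conjecture can be more pessimistic than a cutoff allows. Among the leader types for whom both actions survive, he may believe that she exerts effort precisely when following her is unprofitable. This changes the critical level but not the form of the theorem.

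**Proposition 2.** *Under unrestricted conjectures, the rationalizable sets again have bounds $(\bar\theta_L,\bar x_{\mathcal E},\underline x_{\mathcal N})$. There is a unique $\sigma^*$ such that the $\Delta$-rationalizable profile is unique if and only if $\sigma>\sigma^*$, in which case the bounds are $(0,-\infty,\infty)$. Moreover, $\hat\sigma<\sigma^*\le\max H$.*

The strict inequality shows that the restriction in Section 3 cannot simply be dropped. For $\sigma\in(\hat\sigma,\sigma^*]$, KL's equations predict uniqueness, while unrestricted conjectures produce multiplicity.

Unrestricted conjectures may correlate the leader's action with the other followers' signals given the state, as in Dekel, Fudenberg, and Morris (2007). Proposition 2 also holds, with its own value of $\sigma^*$, if such correlation is forbidden.

## 5 Conclusion

Measured in units of noise, the game has a fixed information structure, and $\sigma$ is the weight of fundamentals relative to the cost of miscoordination. Each candidate cutoff $c$ sustains refusal to follow the leader up to the weight $\kappa H(c)/2$. Under cutoff conjectures, rationalizable play is unique exactly when $\sigma$ exceeds all of these weights. We have not treated KL's extension to an imperfectly informed leader, in which her lower bound also moves from round to round.

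## Appendix A: Proofs

### Proof of Lemma 1

Fix $c$ and let $r$ be the zero of $g_c$. The ratio

$$
\frac{\phi(t-y)}{\phi(r-y)}=e^{(r^2-t^2)/2}\,e^{(t-r)y}
$$

increases in $y$ for $t>r$, where $g_c(t)\ge0$, and decreases in $y$ for $t<r$, where $g_c(t)\le0$. Hence $G(y,c)/\phi(r-y)$ is nondecreasing in $y$. It is also continuous, and positive for large $y$. So there is $B(c)\in[-\infty,\infty)$ such that $G(y,c)\le0$ if and only if $y\le B(c)$.

The map $B$ is nondecreasing because $G$ is nonincreasing in $c$. Thus $c_0=\infty$ and $c_k=B(c_{k-1})$ define a nonincreasing sequence, with limit $\bar c<\infty$.

If $G(c,c)\le0$, then $c\le B(c)$. By induction $c\le c_k$ for all $k$, so $c\le\bar c$. Conversely, if $\bar c$ is real, then $\bar c\le c_{k+1}$ gives $G(\bar c,c_k)\le0$ for all $k$, and so $G(\bar c,\bar c)\le0$. ∎

### Proof of Lemma 2

Statements (b) and (c) hold in round 0. Assume that they hold in round $k-1$, and put $c=c_{k-1}$. Among the surviving follower behaviors at history $\mathcal E$, the most favorable to effort is that everyone imitates. The least favorable is that exactly the types $y\le c$ choose $\mathcal N$.

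(a) The leader's payoff from effort therefore has maximum $\sigma t$ and minimum $\sigma t-\Phi(c-t)$. The first is positive exactly when $t>0$, and the second is nonpositive exactly when $t\le\ell(c)$. It follows that the cutoffs a follower may attribute to her are the $z\in[0,\ell(c)]$.

(b) Take $z=0$ and let all other followers imitate. Effort pays $\sigma t>0$ at history $\mathcal E$ and $\sigma t-1<0$ at history $\mathcal N$, so imitation is a best response at both.

(c) Under a conjecture with cutoff $z\ge0$, effort at history $\mathcal E$ pays type $y$ at least

$$
\mathbb E_y[g_c(t)\mid t>z]\ \ge\ \mathbb E_y[g_c(t)\mid t>0]=G(y,c)/\Phi(y),
$$

since $g_c$ is increasing. The bound is attained by $z=0$ and the least favorable follower behavior. So $\mathcal N$ is a best response to some conjecture exactly when $G(y,c)\le0$, that is, when $y\le c_k$.

Because $(c_k)$ is nonincreasing, the pairs found in (a)–(c) also survived all earlier rounds. ∎

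### Proof of Lemma 3

By Lemma 1, (1), and $I(c)\ge c$, we have $\sigma\bar c\le\kappa/2<1/2$. At $t=1/(2\sigma)>\bar c$, the leader's payoff $1/2-\Phi(\bar c-t)$ is positive. Hence $\sigma\ell(\bar c)<1/2$, and $\sigma\ell(c_k)<1/2$ for all large $k$.

Let $d_k$ be the infimum of the types for whom $\mathcal E$ survives round $k$ at history $\mathcal N$. We may assume that such types exist for every $k$, as otherwise we are done. In round $k+1$, followers below $d_k$ are known to choose $\mathcal N$ at this history, and the leader's cutoff is some $z\le\ell(c_k)$. So effort pays type $y$ at most

$$
\mathbb E_y\Big[\sigma t-\frac1n-\kappa\Phi(d_k-t)\ \Big|\ t\le z\Big]\ \le\ \sigma\min\{y,z\}-\frac1n-\kappa\,\Phi\Big(\frac{d_k-y}{\sqrt2}\Big). \tag{A.1}
$$

Here we used that conditioning on $t\le z$ lowers the mean of $t$ and raises the mean of the decreasing function $\Phi(d_k-t)$. The unconditional mean of the latter is the probability that another follower's type, which is $N(y,2)$, lies below $d_k$.

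The right side of (A.1) is negative for $y\le0$, so $d_k\ge0$ for $k\ge1$. For large $k$ and $y\le d_k+\delta$, it is at most

$$
\frac12-\frac1n-\kappa\,\Phi(-\delta/\sqrt2).
$$

This equals $-1/(2n)$ at $\delta=0$, so it is negative for some fixed $\delta>0$. Thus $d_{k+1}\ge d_k+\delta$ for all large $k$, and $d_k\to\infty$. ∎

With $z=\ell(\bar c)$ and $y$ in place of $d_k$, the same estimate shows that the marginal follower at history $\mathcal N$ earns at most $-1/(2n)$ from effort. This is the claim about KL's indifference equation made in Section 3.2.

### Proof of Proposition 1

Intersecting the sets in Lemma 2 over $k$ and applying Lemma 3 gives the bounds $(\sigma\ell(\bar c),\sigma\bar c,\infty)$.

The function $H$ is positive and continuous. It vanishes at $+\infty$ because $H(c)\le1/c$ for $c>0$. It vanishes at $-\infty$ by L'Hôpital's rule, because $(\Phi^2)'/I'=2\phi$. So it attains a maximum. By (1),

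$$
G(c,c)\le0\iff\sigma\le\frac\kappa2H(c).
$$

If $\sigma>\hat\sigma$, no real $c$ satisfies this inequality, so $\bar c=-\infty$ and $\ell(\bar c)=0$. If $\sigma\le\hat\sigma$, some real $c$ does. By Lemma 1, $\bar c$ is then the largest one, so $\ell(\bar c)>0$, and equality holds at $\bar c$ by continuity. ∎

## Appendix B: Unrestricted Conjectures

### Proof of Proposition 2

*Step 1: The leader and history $\mathcal E$.* Fix a follower. Let $U_c=\sigma t-K_c/n$, where $K_c$ counts the other followers with type at most $c$. Given $t$, the variable $K_c$ is binomial with parameters $n-1$ and $\Phi(c-t)$, so $U_c$ has conditional mean $g_c(t)$. Write $u^+=\max\{u,0\}$ and define

$$
G^*(y,c)=\min_p\ \mathbb E_y[p\,U_c]=G(y,c)-\mathbb E_y\big[U_c^+\,\mathbf 1\{0<t\le\ell(c)\}\big]. \tag{B.1}
$$

The minimum is over measurable functions $p$ of the opponents' types with $\mathbf 1\{t>\ell(c)\}\le p\le\mathbf 1\{t>0\}$. Such a $p$ is the conjectured probability that the leader exerts effort.

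Raising $c$ or lowering $\sigma$ weakly lowers $U_c$ on $\{t>0\}$ and weakly raises $\ell(c)$. By the first expression in (B.1), $G^*$ is therefore nonincreasing in $c$ and nondecreasing in $\sigma$. By the second, it is continuous in $(y,c,\sigma)$.

Conditioning on $t$ gives $G^*(y,c)=\int_0^\infty w_c(t)\phi(t-y)\,dt$, where $w_c\le0$ on $(0,\ell(c)]$ and $w_c=g_c>0$ above $\ell(c)$. On $(0,\ell(c)]$ we have $U_c^+\le\sigma t\le\Phi(c-t)$. Hence $w_c(t)\ge\sigma t-2\Phi(c-t)$ for all $t>0$, and

$$
G^*(y,c)\ge\sigma y-2,\qquad G^*(c,c)\ge\sigma I(c)-\Phi(c)^2. \tag{B.2}
$$

The proof of Lemma 1 now applies to $G^*$, with $w_c$ in place of $g_c$ and $r=\ell(c)$. For the rest of this appendix, $c_k$ and $\bar c$ denote the resulting sequence and its limit.

Lemma 2 holds for this sequence. Parts (a) and (b) are proved as before. For (c), put $c=c_{k-1}$. The payoff from effort at history $\mathcal E$ is at least $U_c$, with equality under the least favorable follower behavior. By (a), the permitted probabilities of leader effort are exactly the $p$ in (B.1). So $\mathcal N$ survives exactly when $G^*(y,c)\le0$.

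This gives $\bar\theta_L=\sigma\ell(\bar c)$ and $\bar x_{\mathcal E}=\sigma\bar c$.

*Step 2: History $\mathcal N$.* We show by induction that effort survives round $k$ exactly for the types $y>d_k$, where $d_0=-\infty$ and $(d_k)$ increases strictly until it reaches $\infty$, if it ever does.

Suppose this holds through round $k$, with $d_k<\infty$, and let $V_k=U_{d_k}-1/n$. In round $k+1$, the highest unnormalized payoff from effort is the maximum of $\mathbb E_y[(1-p)V_k]$ over the permitted $p$. It equals

$$
J_k(y)=\mathbb E_y\big[V_k\,\mathbf 1\{t\le0\}+V_k^+\,\mathbf 1\{0<t\le\ell(c_k)\}\big].
$$

The integrand is negative for $t\le0$ and nonnegative for $t>0$. The ratio argument with $r=0$ shows that $\{J_k>0\}=(d_{k+1},\infty)$ for some $d_{k+1}\in[-\infty,\infty]$.

For $k=0$, the bound $J_0(y)\le\Phi(y)-\Phi(-y)/n$ gives $d_1>-\infty$. For $k\ge1$, we have $d_k>d_{k-1}$ and $\ell(c_k)\le\ell(c_{k-1})$. So $J_k(d_k)<J_{k-1}(d_k)\le0$, with strictness coming from the states $t\le0$. By continuity, $d_{k+1}>d_k$. This completes the induction.

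Effort therefore survives all rounds exactly when $y\ge\lim_k d_k$, and $\underline x_{\mathcal N}=\sigma\lim_k d_k$. If $\bar c=-\infty$, then eventually $\sigma\ell(c_k)\le1/n$. Effort at history $\mathcal N$ then pays at most zero in every possible state, so $\underline x_{\mathcal N}=\infty$.

*Step 3: The critical level.* By Steps 1 and 2, the profile is unique exactly when $\bar c=-\infty$, and then the bounds are $(0,-\infty,\infty)$. Multiplicity thus occurs exactly on

$$
\Sigma=\{\sigma>0: G^*(c,c)\le0\text{ for some real }c\}.
$$

Since $G^*$ is nondecreasing in $\sigma$, the set $\Sigma$ contains every positive number below any of its elements.

Take $\sigma=\hat\sigma$ and a maximizer $c$ of $H$. Then $\ell(c)>0$ and $g_c(\ell(c))=\Phi(c-\ell(c))/n>0$, so the term subtracted in (B.1) is positive. Hence $G^*(c,c)<G(c,c)=0$, and by continuity $\Sigma$ contains a number above $\hat\sigma$.

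Finally, the pairs $(\sigma,c)$ with $\sigma\ge\hat\sigma$ and $G^*(c,c)\le0$ form a closed set. By (B.2) they satisfy $\hat\sigma\le\sigma\le H(c)$. Since $H$ is bounded and vanishes at $\pm\infty$, this set is compact. Therefore $\Sigma=(0,\sigma^*]$ with $\hat\sigma<\sigma^*\le\max H$.

If the leader's action must be independent of the signals given the state, then $p$ depends on $t$ alone. All three steps apply with $U_c$ replaced by its conditional mean $g_c(t)$. ∎
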